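# Gauge field anomalous dimensions at four loops in a general renormalizable theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the four-loop anomalous dimensions of the gauge and ghost fields in Landau gauge for any anomaly-free renormalizable gauge theory in four dimensions. The gauge group, the fermion and scalar representations, and the Yukawa and quartic couplings are arbitrary. This extends the recent result for the Standard Model.

## 1 Introduction

A renormalization group (RG) function of the general renormalizable theory is a sum of coupling tensors with universal coefficients. Once these are known, the function follows for any model by algebra.

The general gauge beta function is known at two [1], three [2,3] and four loops [4,5]. The anomalous dimensions of the gauge fields lag behind. For theories containing only gauge fields and fermions, they are known at four loops [6,7], and at five loops for one representation [8]. Four-loop results with scalars exist for supersymmetric Yang–Mills (SYM) theories [9,10]. In the Standard Model (SM), the three-loop terms were found in Ref. [11]. Bezuglov, Kniehl and Velizhanin [12] recently computed the four-loop terms. To our knowledge, no four-loop result for a general theory has been given.

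In this paper, we obtain that result in Landau gauge. The difference between the gauge field anomalous dimension and the known beta function has 48 universal coefficients, and we determine all of them.

Fixing a general ansatz from special models is the method of Refs. [3–5]. Here, the results of Refs. [6,7,12] leave five combinations of coefficients open. We fix three by analytic three-loop calculations and two from published results for $\mathcal N=4$ SYM theory [9,13]. Current correlators of general theories without gauge fields have also been studied in Ref. [14], whose results we do not use.

Section 2 introduces the tensor structures, and Section 3 determines their coefficients. Section 4 contains the result, its checks and two applications. We conclude in Section 5.

## 2 Tensor structures and renormalization

We use $\overline{\rm MS}$ renormalization in $d=4-2\epsilon$ dimensions. Consider a simple factor of the gauge group, with $a=g^2/16\pi^2$. Let $\beta^{(n)}$ and $\gamma^{(n)}$ be the $n$-loop terms of $d\ln Z_a/d\ln\mu^2$ and $d\ln Z_3/d\ln\mu^2$, where $Z_3$ renormalizes the gauge field. The signs agree with Ref. [12]. We also write $b_n=-\beta^{(n)}$.

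In Landau gauge, the ghost–gluon vertex is finite [15], so that $Z_aZ_3Z_c^2=1$. Hence

$$\gamma^{(n)}=\Delta^{(n)}-\beta^{(n)},\qquad \Delta=-2\,\frac{d\ln Z_c}{d\ln\mu^2}.\tag{1}$$

For abelian factors, $\Delta=0$. As $\beta^{(4)}$ is known in general [5], it remains to find $\Delta^{(4)}$.

The matter fields are Weyl fermions and real scalars, with

$$\mathcal L\supset-\tfrac12\left(\mathcal Y_{aij}\phi_a\psi_i\psi_j+{\rm h.c.}\right)-\tfrac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d .$$

On the doubled space $(\psi,\bar\psi)$, let $y_a$ be the Hermitian matrix with off-diagonal blocks $\mathcal Y_a,\mathcal Y_a^\dagger$. The symbol tr denotes half the trace on this space, and Tr the trace over scalars.

The Hermitian generators $t^B$ and $\theta^B$ of fermions and scalars include their gauge couplings. We absorb $1/4\pi$ into them and into $y_a$, and $1/16\pi^2$ into $\lambda$. The symbols $t,\theta$ without an index denote one fixed generator of the factor under study. Define

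$$A=aC_A,\quad F={\rm tr}\,t^2,\quad S={\rm Tr}\,\theta^2,\quad Y=y_ay_a,\quad W_{ab}={\rm tr}\,y_ay_b .$$

The Casimirs $C_F=t^Bt^B$ and $C_S=\theta^B\theta^B$ are summed over all factors. In $C_{F,X}$ and $C_{S,X}$, with $X=A,F,S$, each factor is weighted with its own value of $X$. For several U(1) factors, these weights are matrices.

There are four two-loop structures $J$,

$$F_C={\rm tr}\,t^2C_F,\quad S_C={\rm Tr}\,\theta^2C_S,\quad F_Y={\rm tr}\,t^2Y,\quad S_Y={\rm Tr}\,\theta^2W .$$

Three-loop two-point tensors have a basis of 33 elements [3]. Ten of them are $A$ times lower-order structures, and we choose the other 23 as in Table 1. The Yukawa structures can be counted as quadratic forms in the conserved line charges of a vacuum graph, modulo its symmetries. The crossed, ring and two-trace graphs of order $y^4$ give $E_{1,2}$, $E_{3,\dots,6}$ and $E_{7,8}$. At order $g^2y^2$, the forms are quadratic in both the external and the internal charges, giving $M_{1,\dots,5}$.

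**Table 1.** Three-loop structures and their known coefficients $b_I$ in $b_3$ [2,3,11]. The last column is explained in the fifth step of Section 3.

| $I$ | Definition | $b_I$ | Value in $\mathcal N=2$ theory |
|---|---|---|---|
| $F_{CC}$ | ${\rm tr}\,t^2C_F^2$ | $-1$ | $2C^2$ |
| $F_{CA}$ | ${\rm tr}\,t^2C_{F,A}$ | $133/18$ | $2CA$ |
| $F_{CF}$ | ${\rm tr}\,t^2C_{F,F}$ | $-11/9$ | $4C(T+A)$ |
| $F_{CS}$ | ${\rm tr}\,t^2C_{F,S}$ | $-23/36$ | $2C(4T+nA)$ |
| $S_{CC}$ | ${\rm Tr}\,\theta^2C_S^2$ | $29/4$ | $4C^2$ |
| $S_{CA}$ | ${\rm Tr}\,\theta^2C_{S,A}$ | $679/72$ | $4CA$ |
| $S_{CF}$ | ${\rm Tr}\,\theta^2C_{S,F}$ | $-25/18$ | $8C(T+A)$ |
| $S_{CS}$ | ${\rm Tr}\,\theta^2C_{S,S}$ | $-49/72$ | $4C(4T+nA)$ |
| $M_1$ | ${\rm tr}\,t^2C_FY$ | $-5/4$ | $2(n+4)C^2$ |
| $M_2$ | ${\rm tr}\,t^2y_aC_Fy_a$ | $-1/4$ | $2C(nC+4A)$ |
| $M_3$ | $(C_S)_{ab}\,{\rm tr}\,t^2y_ay_b$ | $-7$ | $2C(nA+4C)$ |
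| $M_4$ | $(\theta^2)_{ab}\,{\rm tr}\,C_Fy_ay_b$ | $-1$ | $8C(C+A)$ |
| $M_5$ | ${\rm Tr}\,\theta^2C_SW$ | $-7/2$ | $16C^2$ |
| $E_1$ | ${\rm tr}\,t^2y_ay_by_ay_b$ | $3/2$ | $2nCX_\phi+8CX_\lambda$ |
| $E_2$ | $(\theta^2)_{ab}\,{\rm tr}\,y_ay_cy_by_c$ | $-1$ | $16CX_\lambda$ |
| $E_3$ | ${\rm tr}\,t^2Y^2$ | $1/8$ | $2(n+4)^2C^2$ |
| $E_4$ | ${\rm tr}\,t^2y_aYy_a$ | $11/8$ | $2n(n+4)C^2+8C(nA+4T)$ |
| $E_5$ | $(\theta^2)_{ab}\,{\rm tr}\,y_ay_bY$ | $-1/2$ | $8C((n+4)C+nA+4T)$ |
| $E_6$ | ${\rm tr}\,(\theta_{ab}y_ay_b)^2$ | $1$ | $32C^2$ |
| $E_7$ | $W_{ab}\,{\rm tr}\,t^2y_ay_b$ | $7/4$ | $4nC(T+A)+32C^2$ |
| $E_8$ | ${\rm Tr}\,\theta^2W^2$ | $-1/4$ | $64C^2$ |
| $L_1$ | $(\theta\theta^B)_{ab}\lambda_{abcd}(\theta\theta^B)_{cd}$ | $1/2$ | $12C(2C-A)$ |
| $L_2$ | $(\theta^2)_{ab}\lambda_{acde}\lambda_{bcde}$ | $-1/24$ | $12C((4n-6)C+(3-n)A+12T)$ |

In a four-loop ghost self-energy, the ghost line has at least two vertices. Matter subgraphs with two legs give the tensors above. Those with three legs are contracted with structure constants and reduce, by gauge invariance, to $A$ times two-point tensors. The only further invariants are

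$$d_R=a^4\,d_R^{BCDE}d_{\rm adj}^{BCDE}/N_{\rm adj},$$

where $d_R^{BCDE}$ is the symmetrized trace over the adjoint representation ($d_A$), all Weyl fermions ($d_F$) or all real scalars ($d_S$). Writing $[X]$ for the universal coefficient of $X$, we have

$$\Delta^{(4)}=\Delta_{\rm YM}+[d_F]d_F+[d_S]d_S+A\Big\{\sum_I[I]\,I+\sum_{J}\sum_{X=A,F,S}[XJ]\,XJ+\sum_m[m]\,m\Big\}.\tag{2}$$

Here $m$ runs over the nine cubic monomials in $A,F,S$ other than $A^3$. The Yang–Mills term is known [6,8]:

$$\Delta_{\rm YM}=\Big(\tfrac{319561}{2304}+\tfrac{140743}{2304}\zeta_3-\tfrac{99}{32}\zeta_4-\tfrac{47665}{512}\zeta_5\Big)A^4-\Big(\tfrac{69}{16}-\tfrac{609}4\zeta_3+\tfrac{10185}{64}\zeta_5\Big)d_A .\tag{3}$$

There is no $\gamma_5$ ambiguity in $\Delta^{(4)}$. At most six matter vertices are available, so two Levi-Civita tensors can only come from two triangles. With three vector legs, their sum vanishes by anomaly cancellation. With scalar legs, it vanishes by chirality or for lack of independent vectors. All non-naive terms in $\gamma^{(4)}$ therefore lie in $\beta^{(4)}$.

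## 3 Details of calculations

We absorb $\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2/\Gamma(1-2\epsilon)$ into each loop, which does not change RG functions. The massless bubble at $p^2=1$ is then $B=1/[\epsilon(1-2\epsilon)]$.

### First step: self-energy insertions

Let $\mathcal B$ be the four-dimensional derivative $d/d\ln\mu^2$ acting on the couplings, and let $N$ count the loop order. A finite field rescaling adds $(\mathcal B-\epsilon N)R$ to an anomalous dimension, with $R$ regular at $\epsilon=0$. An $\epsilon$-dependent anomalous dimension is thus brought to minimal form by repeating the replacement

$$\epsilon X\ \to\ \mathcal BN^{-1}X .\tag{4}$$

The terms of $\Delta$ with only one explicit factor $A$ come from the one-loop ghost graph with a dressed gluon propagator, $1/[k^2(1+\Pi)]$. Set the ghost momentum to zero and cut off small $k$. The graph becomes an integral over $\ln k^2$ of the running function $a/(1+\Pi)$, times an angular factor. Up to the replacement (4),

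$$\Delta=\frac32A\,\frac{h(\epsilon)}{1+\Pi},\qquad h=\frac{1-2\epsilon/3}{(1-\epsilon/2)(1-\epsilon)}\,\big(1+2\zeta_3\epsilon^3+\dots\big),\tag{5}$$

where $\Pi$ is renormalized and taken at $k^2=\mu^2$. This is a variant of the bubble-chain method [16].

At one loop, $\Pi=\sum_{X=F,S}b_X(\varphi_X-1)/\epsilon$, with

$$b_F=\tfrac23F,\quad b_S=\tfrac16S,\quad \varphi_S=\frac1{(1-2\epsilon)(1-2\epsilon/3)},\quad\varphi_F=(1-\epsilon)\varphi_S .$$

For these terms, Eq. (4) sets $\epsilon\to b_F+b_S$. The coefficients of $F^3,F^2S,FS^2,S^3$ then follow from

$$\Delta=\frac32A\,\frac{r(b_F+b_S)}{1-b_F},\qquad r(x)=\frac{h(x)}{\varphi_S(x)}=1-\tfrac{11}6x-\tfrac5{36}x^2+\big(2\zeta_3-\tfrac{13}{72}\big)x^3+\dots\tag{6}$$

At two loops, we need the kite integral $K$, the sunset $U$, and the bubble with a bubble insertion, $V$:

$$V=\frac{\varrho}{2\epsilon^2(1-2\epsilon)(1-3\epsilon)},\quad U=-\frac{\epsilon V}{2-3\epsilon},\quad K=\frac{1-\varrho}{\epsilon^3(1-2\epsilon)},$$

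with $\varrho=1-6\zeta_3\epsilon^3-9\zeta_4\epsilon^4+\dots$. Cancelling numerators against propagators gives the coefficients of the structures $J$ in the bare self-energy $\Pi_2$:

$$\begin{aligned}(d-1)\Pi_{F_C}&=(d-2)\big[(6-d)U+(10-d)V+(d-7)B^2-2K\big],\\(d-1)\Pi_{S_C}&=(4-2d)U+4V-2B^2-K,\\(d-1)\Pi_{F_Y}&=(d-3)B^2-(d-2)(U+V),\\ \Pi_{S_Y}&=B^2/2-V-\Pi_{F_Y}.\end{aligned}$$

The last line follows from the model in the third step. We expand $\Pi_J=b_J/2\epsilon+P_0+P_1\epsilon$ and find:

| $J$ | $b_J$ | $P_0$ | $P_1$ |
|---|---|---|---|
| $F_C$ | $2$ | $\frac{55}6-8\zeta_3$ | $\frac{1711}{36}-\frac{76}3\zeta_3-12\zeta_4$ |
| $S_C$ | $2$ | $\frac{43}6-2\zeta_3$ | $\frac{1231}{36}-\frac{28}3\zeta_3-3\zeta_4$ |
| $F_Y$ | $-1$ | $-\frac{11}4$ | $-\frac{259}{24}+2\zeta_3$ |
| $S_Y$ | $0$ | $-\frac34$ | $-\frac{137}{24}+\zeta_3$ |

Expanding Eq. (5) and applying Eq. (4) gives

$$[FJ]=\tfrac{25}9P_0-\tfrac23P_1-\tfrac{13}4b_J,\qquad[SJ]=\tfrac{43}{36}P_0-\tfrac16P_1-\tfrac{27}{16}b_J .\tag{7}$$

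In the same way,

$$\sum_I[I]\,I=\tfrac32\Big\{-\Pi_{3,0}+\tfrac56b_3+\tfrac13\mathcal B\big(\tfrac34b_2-P_1-\tfrac56P_0\big)\Big\}.$$

Here $\Pi_{3,0}$ is the renormalized three-loop self-energy, $P_{0}$ and $P_1$ are summed over the $J$, and $\mathcal B$ acts at one loop on the internal couplings only. The bare self-energy obeys

$$\Pi_3+\frac{\mathcal B\Pi_2}{\epsilon}=\frac{\mathcal Bb_2}{6\epsilon^2}+\frac{b_3}{3\epsilon}+\Pi_{3,0}.$$

Combining the last two equations gives

$$\Pi_3=-\frac23\sum_I[I]\,I+b_3\Big(\frac1{3\epsilon}+\frac56\Big)-\mathcal B\Big\{b_2\Big(\frac1{3\epsilon^2}-\frac14\Big)+P_0\Big(\frac1\epsilon+\frac5{18}\Big)+\frac43P_1\Big\}.\tag{8}$$

Thus any bare three-loop current correlator yields a linear equation for the $[I]$.

For example, a fermion bubble in an internal gauge line is $1-\epsilon$ times a scalar bubble with the same one-loop beta function. Equation (8) turns this into

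$$[F_{CS}]=\tfrac14[F_{CF}]+\tfrac14P_0-\tfrac5{24}b_{F_C}-\tfrac12b_{F_{CS}},\tag{9}$$

with $P_0$ taken for $F_C$. The same relation holds for $S_{CS}$, $S_{CF}$ and $S_C$.

### Second step: the Standard Model

We add $\beta_3^{(4)}+\gamma_{GG}^{(4)}$ and $\beta_2^{(4)}+\gamma_{WW}^{(4)}$ of Ref. [12] and compare the sums with Eq. (2). In the notation of that paper, $(A,F,S)=(3,2n_g,0)\,a_3$ for SU(3) and $(2,2n_g,1)\,a_2$ for SU(2).

On the fields $Q,u,d,L,e$, the matrix $Y$ equals $y_u+y_d,\ 2y_u,\ 2y_d,\ y_l,\ 2y_l$, and $W=3y_u+3y_d+y_l$. The contraction $y_by_ay_b$ multiplies the up, down and lepton couplings by $-y_d$, $-y_u$ and $0$. This gives Table 2.

**Table 2.** Equations from the SM. The first twelve rows refer to SU(3) and the rest to SU(2).

| Term | Value from Ref. [12] | Value from Eq. (2) |
|---|---|---|
| $a_3^2a_1a_2n_g$ | $\frac{271}{96}+\frac{37}4\zeta_3-15\zeta_5$ | $\frac18[F_{CC}]$ |
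| $a_3^2a_2^2n_g^2$ | $\frac{401}6-66\zeta_3+18\zeta_4$ | $\frac92[F_{CF}]$ |
| $a_3^2a_2^2n_g$ | $-\frac{74003}{192}+\frac{4233}8\zeta_3-\frac{387}4\zeta_4-\frac{225}2\zeta_5$ | $\frac{27}{16}[F_{CC}]+\frac94[F_{CS}]+\frac92[F_{CA}]$ |
| $a_3^3a_2n_g$ | $\frac{12133}{32}+\frac{825}2\zeta_3-297\zeta_4-450\zeta_5$ | $\frac{27}4[AF_C]+6[F_{CC}]$ |
| $a_3^2a_1y_u$ | $\frac{2803}{48}-\frac{85}2\zeta_3$ | $\frac{17}{12}([M_1]+[M_2])+\frac32[M_3]$ |
| $a_3^2a_1y_d$ | $\frac{2311}{48}-\frac{25}2\zeta_3$ | $\frac5{12}([M_1]+[M_2])+\frac32[M_3]$ |
| $a_3^3y_u$ | $\frac{1395}8+162\zeta_3$ | $18[AF_Y]+8([M_1]+[M_2])$ |
| $a_3^2y_uy_l$ | $-47+12\zeta_3$ | $6[E_7]$ |
| $a_3^2y_u^2$ | $-\frac{3015}{16}+\frac{81}2\zeta_3$ | $9([E_3]+[E_4])+18[E_7]$ |
| $a_3^2y_uy_d$ | $-\frac{2021}8+39\zeta_3$ | $-12[E_1]+6([E_3]+[E_4])+36[E_7]$ |
| $a_3^4n_g^2$ | $\frac{4688}{27}+220\zeta_3-132\zeta_4$ | $36[AF^2]+16([FF_C]+[F_{CF}])$ |
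| $a_3^4n_g$ | $-\frac{1239661}{288}-\frac{48857}{12}\zeta_3+\frac{8955}8\zeta_4+3355\zeta_5$ | $54[A^2F]+\frac{15}4[d_F]+24([AF_C]+[F_{CA}])+\frac{32}3[F_{CC}]$ |
| $a_2^2a_3y_u$ | $194-120\zeta_3$ | $4([M_1]+[M_2])+8[M_4]$ |
| $a_2^2a_1y_u$ | $\frac{2777}{32}-\frac{55}2\zeta_3$ | $\frac1{12}[M_1]+\frac43[M_2]+\frac34[M_3]+\frac{17}{12}[M_4]+\frac32[M_5]$ |
| $a_2^2a_1y_d$ | $\frac{5639}{96}-\frac{27}2\zeta_3$ | $\frac1{12}[M_1]+\frac13[M_2]+\frac34[M_3]+\frac5{12}[M_4]+\frac32[M_5]$ |
| $a_2^3y_l$ | $\frac{1661}{96}+\frac{265}6\zeta_3$ | $2[AF_Y]+4[AS_Y]+[SF_Y]+2[SS_Y]+\frac34([M_1]+[M_3]+[M_4]+2[M_5])$ |
| $a_2^2y_uy_l$ | $-66+6\zeta_3$ | $6[E_7]+12[E_8]$ |
| $a_2^2y_l^2$ | $-\frac{243}8+\frac{11}2\zeta_3$ | $[E_3]+2[E_4]+3[E_5]+[E_6]+[E_7]+2[E_8]$ |
| $a_2^2y_uy_d$ | $-\frac{371}2+3\zeta_3$ | $6(-[E_1]-2[E_2]+[E_3]+[E_5]+[E_6]+3[E_7]+6[E_8])$ |
| $a_2^2a_1\lambda$ | $-3$ | $2[L_1]$ |
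| $a_2^2\lambda^2$ | $\frac{69}2$ | $144[L_2]$ |
| $a_2^2a_1^2n_g$ | $\frac{25939}{1296}-\frac{173}{54}\zeta_3+2\zeta_4-\frac{70}9\zeta_5$ | $\frac7{108}[F_{CC}]+\frac13[F_{CS}]+\frac53[S_{CF}]$ |
| $a_2^2a_1^2$ | $-\frac{6895}{3456}+\frac{103}{24}\zeta_3+\frac18\zeta_4-\frac{15}4\zeta_5$ | $\frac18[S_{CC}]+\frac12[S_{CS}]$ |
| $a_2^3a_1$ | $-\frac{89}{576}-\frac{103}{12}\zeta_3-\frac{43}4\zeta_4-\frac{25}2\zeta_5$ | $[AS_C]+\frac12[SS_C]+\frac34[S_{CC}]$ |
| $a_2^4n_g$ | $-\frac{513467}{432}-\frac{2705}2\zeta_3+384\zeta_4+1070\zeta_5$ | $16[A^2F]+8[AFS]+4[FS^2]+\frac53[d_F]+6([AF_C]+[F_{CA}])+\frac94[F_{CC}]+3([SF_C]+[F_{CS}]+[FS_C]+[S_{CF}])$ |
| $a_2^4$ | $\frac{20195389}{10368}+\frac{66803}{36}\zeta_3+\frac{129}8\zeta_4-\frac{79405}{32}\zeta_5$ | $\Delta_{\rm YM}+8[A^2S]+4[AS^2]+2[S^3]+\frac56[d_S]+3([AS_C]+[S_{CA}])+\frac32([SS_C]+[S_{CS}])+\frac98[S_{CC}]$ |

The last row uses $d_A=\frac{20}3a_2^4$ in Eq. (3). The gauge-independent coefficient $[d_F]=-48\zeta_3+60\zeta_5$ is taken from Ref. [7].

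With Eqs. (6), (7) and (9), the table can be solved successively. Two combinations of $[E_2],\dots,[E_6]$ remain free. So do $[S_{CA}]$, $[AS^2]$ and $[d_S]$, after which the last row gives $[A^2S]$.

### Third step: a Wess–Zumino model

Take the superpotential $X\sum_jy_j\Phi_j\tilde\Phi_j$, with $X$ neutral and charges $\pm1$ for $\Phi_j,\tilde\Phi_j$. Let $\eta=\sum_j|y_j|^2$. Supersymmetry equates $\Pi$ with the correlator of the operator $\sum_j(|\phi_j|^2-|\tilde\phi_j|^2)$. At two loops, $F_Y=S_Y=4\eta$ and $\Pi_2=2\eta(B^2-2V)$.

At three loops, we keep the terms in $\eta^2$ and drop those in $\sum_j|y_j|^4$. Then $\mathcal B\eta=\eta^2$, and the nonzero structures are $(E_4,E_5,E_7,L_2)=(4,4,2,24)\,\eta^2$.

A single operator insertion cancels in the self-energy of $X$. Both insertions therefore lie in one $\Phi\tilde\Phi$ loop, which is closed by an $X$ line containing the other loop. The auxiliary component of $X$ contributes $4UG-2K_\epsilon$, the fermion contributes $4(V-U)G$, and the scalar gives a scaleless integral. Here

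$$G=\frac{1+O(\epsilon^3)}{3\epsilon(1-4\epsilon)}$$

is the bubble with indices $1$ and $1+2\epsilon$, and $K_\epsilon$ is the kite with a bubble as its central line.

The recurrence in the central index [17] relates $K_\epsilon$ to the kite with central index $1+\epsilon$, which equals $6\zeta_3+O(\epsilon)$:

$$(1-3\epsilon)K_\epsilon=12\zeta_3+2(1-5\epsilon)VG+O(\epsilon).$$

Hence

$$\frac{\Pi_3}{\eta^2}=4VG-2K_\epsilon=\frac4{3\epsilon^2}+\frac{16}\epsilon+\frac{364}3-24\zeta_3 .$$

Equation (8) gives $b_3=6\eta^2$, in agreement with Table 1, and

$$4[E_4]+4[E_5]+2[E_7]+24[L_2]=-\tfrac{229}6+12\zeta_3 .\tag{10}$$

### Fourth step: two graphs with two triangles

Consider a triangle with external invariants $s_i=p_i^2$. Put $D=x_2x_3s_1+x_3x_1s_2+x_1x_2s_3$ and

$$\langle f\rangle=\Gamma(1+\epsilon)\int d^3x\,\delta\big(1-\textstyle\sum x_i\big)\,f\,D^{-1-\epsilon}.$$

Define $e_3=\langle x_1x_2\rangle$ and its cyclic images, $E=\langle D\rangle/\epsilon$, and $\Omega=(1+\epsilon)\langle x_1x_2x_3/D\rangle$. Integration by parts in $x_3$ gives

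$$\begin{aligned}(d-1)\langle x_3D\rangle/\epsilon&=(1-\epsilon)E+s_3e_3,\\ B\,s_3^{-\epsilon}&=(d-2)E+\langle s_1x_2+s_2x_1\rangle,\\ \langle x_3\rangle&=2(e_1+e_2)+s_3\Omega/(1-\epsilon).\end{aligned}\tag{11}$$

*Neutral fermion.* The structure $E_6$ is the coefficient of the graph in which each current couples to a different charged fermion–scalar loop, the loops being joined by two neutral fermion lines. Let these lines carry $p_1=k$ and $-p_2=k'=k+p$, and let $v$ be a transverse polarization. Write $\hat k=\gamma\cdot k$. The one-loop vertex is

$$\Lambda=\langle x_3\rangle\,\hat k'\hat v\hat k+2\epsilon E\,\hat v-4(v\cdot k)(e_1\hat k+e_2\hat k').$$

By Eq. (11) and $\epsilon E=\sum_is_ie_i$, this equals

$$\Lambda=2e_1\,\hat p\hat v\hat k-2e_2\,\hat k'\hat v\hat p+p^2\Big(\frac{\Omega}{1-\epsilon}\,\hat k'\hat v\hat k+2e_3\hat v\Big).\tag{12}$$

With a two-component trace, and a bar denoting reversed order,

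$$(d-1)p^2\,\Pi_3=E_6\sum_v\int_k\frac{{\rm tr}\,\Lambda\hat k\bar\Lambda\hat k'}{k^2k'^2}.$$

*Three gluons.* For transverse polarizations $v_i$, let $w_3=v_3\cdot(p_2-p_1)$, and cyclically. The tree vertex is $\mathcal V_0=\sum_{\rm cyc}(v_1\cdot v_2)w_3$. A complex scalar of unit index gives

$$\mathcal V_S=w_1w_2w_3\langle x_1x_2x_3\rangle+\frac2\epsilon\sum_{\rm cyc}(v_1\cdot v_2)w_3\langle x_3D\rangle .$$

As in the supersymmetric decomposition of Ref. [18], the Dirac loop $\mathcal V_F$ is simpler in combination with it:

$$\mathcal V_F+2\mathcal V_S=\sum_{\rm cyc}(v_1\cdot v_2)w_3\Big[B(s_1^{-\epsilon}+s_2^{-\epsilon})-s_3\langle1\rangle-(s_1+s_2-s_3)\langle x_3\rangle\Big]=2(d-2)E\,\mathcal V_0 .$$

Now take, formally, $d-2$ complex scalars and $-\frac12$ Dirac fermion, all of index $\tau$. This means

$$F=-\tau a,\qquad S=4(1-\epsilon)\tau a .\tag{13}$$

Their one-loop self-energy vanishes for all $d$, so their vertex is finite and conserved. By Eq. (11), it is $\tau a$ times

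$$\mathcal V=(d-1)\,w_1w_2w_3\langle x_1x_2x_3\rangle+2\sum_{\rm cyc}(v_1\cdot v_2)w_3\,s_3e_3 .\tag{14}$$

The only three-loop self-energy graph of order $\tau^2$ gives

$$(d-1)p^2\,\Pi_3=-\tfrac12C_A\tau^2a^3\sum_{v_i}\int_k\frac{\mathcal V^2}{k^2k'^2}.$$

*Evaluation.* At $d=4$, the triangles have triple-$K$ representations [19]. With $u_i=|p_i|zK_1(|p_i|z)$ and $\kappa_i=K_0(|p_i|z)$,

$$e_3=\tfrac12\int_0^\infty\! dz\,z\,u_1u_2\kappa_3,\quad\Omega=\int_0^\infty\! dz\,z^3\kappa_1\kappa_2\kappa_3,\quad\langle x_1x_2x_3\rangle=\tfrac1{12}\int_0^\infty\! dz\,z\,u_1u_2u_3 .$$

Let $\mathcal F^{(i)}_{MN}$ be the five-dimensional field strength of $v_iu_i(z)e^{ip_i\cdot x}$. Using $u_i'=-s_iz\kappa_i$ and $u_i''-u_i'/z=s_iu_i$, Eqs. (12) and (14) become

$$\Lambda=\int dz\,(u_2-iz\kappa_2\hat k')\,\tfrac12\mathcal F^{(3)}_{MN}\gamma^{MN}\,(u_1-iz\kappa_1\hat k),\qquad \mathcal V=-i\int dz\,z\,\mathcal F^{(1)}_{MN}\mathcal F^{(2)}_{NP}\mathcal F^{(3)}_{PM}.$$

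In $\Lambda$, we keep the part odd in the four-dimensional Dirac matrices, acting on a spinor with $\gamma^z=1$. These are the contact diagrams in AdS$_5$ of a Pauli coupling and of an $\mathcal F^3$ coupling (cf. Ref. [20]).

For $k\gg p$, both $e_1$ and $e_2$ tend to $(k^2)^{-1-\epsilon}/[4(1-2\epsilon)]$, and only their terms survive at first order in $p$. After the polarization sum and angular average, the integrand of $\Pi_3$ tends in both cases to

$$c\,\frac{2(d-2)}{d(1-2\epsilon)^2}\,(k^2)^{-2-2\epsilon}.$$

In the same limit, the $z$ integrand of the vertex has a normalized profile $\rho(\sigma)$ in $\sigma=|k|z$:

- For $\Lambda$, we have $c=E_6$ and $\rho=2\sigma^2K_0K_1$.
- For $\mathcal V$, we have $c=-\frac12C_A\tau^2a^3$ and $\rho=\sigma^3(K_0^2+K_1^2)$.

**Lemma.** *At $p^2=1$, both graphs equal*

$$\Pi_3=c\Big(\frac1{3\epsilon}+\frac32-\ell\Big)+O(\epsilon),\qquad \ell=2\int_0^\infty d\sigma\,\rho(\sigma)\ln\frac{e^{\gamma_E}\sigma}2 .$$

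*Proof.* Split the integral at $k^2=M$ and let $M\to\infty$. The measure is $k^{2-2\epsilon}dk^2/(1-\epsilon)$ to the required order, so the outer region gives $c\,(1/3\epsilon+3/2-\ln M)$. The inner region is finite and can be evaluated at $d=4$.

Write one vertex as a $z$ integral, and first integrate over all $k$ at fixed $z$. This converges because the Bessel functions decay. The vertex at fixed $z$ is $\mathcal F^{(3)}_{MN}$ times a two-form built from the internal legs.

Contracting this two-form with the other vertex is a conformally covariant operation. The vertices are finite, and the Weyl propagator is covariant. The gluon propagator is covariant up to gauge terms, which drop out by current conservation. The result is thus a two-form in AdS$_5$ that depends covariantly on one boundary current.

The stabilizer of a bulk point and a boundary point is SO(4), and a two-form contains its vector representation once. The result is therefore a multiple of the field strength of the external leg, and the $k$ integral is proportional to

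$$\frac{u_3^2+u_3'^2}{z}=-\partial_zK_0(z).$$

For $z\to0$, the $k$ integral is dominated by $k\sim1/z$ and tends to $2c/z$, which fixes the constant. Integration over $z>z_0$, with $z_0\to0$, gives $-2c\ln(e^{\gamma_E}z_0/2)$. From this we must remove the part with $k^2>M$, which is $2c\int d\sigma\,\rho\ln[\sigma/(z_0\sqrt M)]$. The inner region thus gives $c\,(\ln M-\ell)$. ∎

The Mellin moments of the two profiles are

$$\int_0^\infty d\sigma\,\rho\,(\sigma/2)^{2\delta}=\frac{2\,\Gamma(1+\delta)^4(1+\delta)^j}{\Gamma(3+2\delta)},$$

with $j=2$ for $\Lambda$ and $j=3$ for $\mathcal V$. Hence $\ell=j-3$, and

$$\Pi_3=E_6\Big(\frac1{3\epsilon}+\frac52\Big),\qquad\Pi_3=-\frac12C_A\tau^2a^3\Big(\frac1{3\epsilon}+\frac32\Big),\tag{15}$$

respectively. The $\mathcal B$ term of Eq. (8) does not generate $E_6$. We obtain $b_{E_6}=1$, as in Table 1, and $[E_6]=-5/2$. With Eq. (10), this fixes all $[E_i]$.

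### Fifth step: the coefficient $[S_{CA}]$

Consider an $\mathcal N=2$ gauge theory with $a=1$ and hypermultiplets of total index $T$. One hypermultiplet, in a representation $R$ with Casimir $C$, carries unit flavor charge. Dimensional reduction [21] amounts to dimensional regularization with $n=2+\nu$ real adjoint scalars, where $\nu=2\epsilon$. The ingredients are:

- $Y=(n+4)C$ on the hyperinos and $Y=nA+4T$ on the gauginos.
- $W=4C$ on the hypermultiplet scalars $q$ and $W=2T+2A$ on the adjoint scalars $\phi_i$.
- $y_by_ay_b$ multiplies the coupling of $\phi_i$ to the hyperinos by $X_\phi=(2-n)(C-A/2)-2A$. It multiplies the couplings of $q$ by $X_\lambda=A-2C-nA/2$.
- The potential for $q$ is $q^\dagger\phi_i\phi_iq+\frac12(q^\dagger\vec\sigma\,t^Bq)^2$.

The structures of the flavor current, divided by $\dim R$, are listed in Table 1. At two loops, they are $F_C=2C$, $S_C=4C$, $F_Y=2nC+8C$ and $S_Y=16C$.

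At one loop, $\mathcal B$ multiplies these by $2T-2A$ plus a term proportional to $\nu$. That term is $\nu A/6$ for $F_C$ and $S_C$, $\nu(A-C)$ for the part $2nC$ of $F_Y$, and $\nu(C-A)/2$ for the rest. Table 1 gives

$$b_3=10\nu C^2+(4+7\nu)CT-\tfrac92\nu CA+O(\nu^2).$$

We find $\Pi_1=2B$ and $\Pi_2=-24\zeta_3C+O(\epsilon)$. Inserting the coefficients already determined into Eq. (8) gives

$$\begin{aligned}\Pi_3={}&240\zeta_5\,C^2+\Big(\frac{48\zeta_3}\epsilon+192\zeta_3+72\zeta_4\Big)CT\\&-\Big(\frac{48\zeta_3}\epsilon+\frac83[S_{CA}]+\frac{55867}{324}+\frac{1052}9\zeta_3+\frac{260}3\zeta_4+\frac{80}3\zeta_5\Big)CA .\end{aligned}\tag{16}$$

For $C=T=A$, this is $\mathcal N=4$ SYM theory. The flavor current is then a superpartner of a protected scalar bilinear, and the two have the same $\Pi$. Bianchi [13] computed the bare correlator of this bilinear in dimensional reduction. Relative to its lowest order, it is

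$$1-12\zeta_3\,\epsilon A+100\zeta_5\,\epsilon A^2+\dots,$$

up to $O(\epsilon^2)$. The second term agrees with our $\Pi_2$. The third requires $\Pi_3=200\zeta_5A^2$, so that

$$[S_{CA}]=-\tfrac{55867}{864}+\tfrac{169}6\zeta_3-\tfrac{11}2\zeta_4+5\zeta_5 .$$

### Sixth step: the coefficient $[AS^2]$

We need the lower orders of $\Delta$:

$$\begin{aligned}\Delta^{(1)}={}&\tfrac32A,\qquad\Delta^{(2)}=A\big(\tfrac{95}{24}A-\tfrac56F-\tfrac{11}{24}S\big),\\ \Delta^{(3)}={}&A\Big\{\big(\tfrac{15817}{864}+\tfrac9{16}\zeta_3\big)A^2+\delta_FAF+\delta_SAS-\tfrac{35}{54}F^2-\tfrac{19}{54}FS-\tfrac5{864}S^2+\sum_J\big(\tfrac54b_J-\tfrac32P_0\big)J\Big\}.\end{aligned}$$

The terms with one factor $A$ follow from Eq. (5), and the others from Ref. [11]. Its SU(3) result gives $\delta_F=-\frac{97}{108}-9\zeta_3$. Its $a_2^3$ term of $\Delta^{(3)}$ is $\frac{59125}{432}-\frac32\zeta_3$, which gives $\delta_S=\frac{151}{216}-\frac{21}8\zeta_3$.

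We now compute the term $C_A^2\tau^2a^4$ of $\Delta$ for the matter content (13) in two ways.

First, treat $\tau$ as a parameter and subtract minimally. There are no matter bubbles, so only the second graph of Eq. (15) contributes. Equations (5) and (8) give $b_3=-\frac12C_A\tau^2a^3$, and the coefficient of $C_A\tau^2a^4$ in $2\Delta/(3C_A)$ is $\frac13$.

Second, insert Eq. (13) into the general $\overline{\rm MS}$ functions. These are polynomial in $F$ and $S$, so the theory is still renormalized, though not minimally. We keep terms built from $C_A$ and $\tau$, up to first order in $C_A$. From [2]

$$b_2\supset\tfrac13A(10F+S),\qquad b_3\supset A\big(-\tfrac{79}{54}F^2-\tfrac{29}{54}FS+\tfrac1{108}S^2\big),$$

we obtain

$$\frac{d\ln a}{d\ln\mu^2}=-\epsilon-\tfrac23\epsilon\tau a-C_A\Big\{\tfrac{11}3a+\big(2+\tfrac43\epsilon\big)\tau a^2-\big(\tfrac56-\tfrac{22}9\epsilon+\tfrac4{27}\epsilon^2\big)\tau^2a^3\Big\}.$$

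The minimal coupling $\bar a$ is reached by

$$\frac1{a'}=\frac1a+\frac23\tau,\qquad a'=\bar a+\tfrac23C_A\tau\bar a^3+\big(\tfrac{10}9+O(\epsilon)\big)C_A\tau^2\bar a^4 .$$

It obeys

$$\mathcal B\bar a=-C_A\big(\tfrac{11}3\bar a^2+2\tau\bar a^3+\tfrac12\tau^2\bar a^4\big),$$

whose last term confirms the pole in Eq. (15).

Put $Q=[AF^2]-4[AFS]+16[AS^2]$. By Eq. (6),

$$\frac{2\Delta}{3C_A}=a'\,r\big(-\tfrac23\epsilon\tau a\big)+C_A\Big\{\tfrac{95}{36}a^2+\tfrac23(4\delta_S-\delta_F)\tau a^3+\tfrac23Q\tau^2a^4\Big\}+O(\epsilon C_A).$$

We express this through $\bar a$ and apply Eq. (4). The first term contributes $\frac{10}9-\frac{22}9-\frac{242}{81}$ to the coefficient of $C_A\tau^2\bar a^4$. Equating the two calculations gives

$$\tfrac{10}9-\tfrac{22}9-\tfrac{242}{81}+\tfrac{95}{27}+\tfrac43(4\delta_S-\delta_F)+\tfrac23Q=\tfrac13 .$$

Hence $Q=-\frac{307}{54}+3\zeta_3$, which fixes $[AS^2]$.

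### Last step: the coefficient $[d_S]$

The invariant $d_S$ arises only when four gluons connect a scalar loop directly to the ghost line. The symmetrized loop is finite and transverse. The coefficient is therefore gauge independent and comes from a simple pole, so it is the same in dimensional reduction. We may thus use Feynman-gauge results.

In the convention of Ref. [7], the $d_A$ coefficient of the ghost anomalous dimension is as follows:

- $\frac{21}8-\frac{299}4\zeta_3+\frac{265}4\zeta_5$ in Yang–Mills theory [7].
- $48\zeta_3-60\zeta_5$ for each adjoint Dirac fermion [7].
- $\frac92-\frac{49}8\zeta_3-\frac{265}8\zeta_5$ in $\mathcal N=4$ SYM theory [9].

The last entry needs a comment. The lower orders of Ref. [9] are printed with the sign opposite to that of Ref. [7], but its four-loop terms are not. This is seen in the $d_A$ term of the ghost–gluon vertex, which is printed as the Yang–Mills value $17\zeta_3-\frac{35}2\zeta_5$ in both papers.

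We subtract the Yang–Mills part and two Dirac fermions, divide by six scalars, and multiply by $-2$. This gives

$$[d_S]=-\tfrac58+\tfrac{73}8\zeta_3-\tfrac{55}8\zeta_5 .$$

The last row of Table 2 then yields $[A^2S]$.

## 4 Results

For any anomaly-free renormalizable gauge theory, the four-loop gauge field anomalous dimension in Landau gauge is

$$\gamma^{(4)}=\Delta^{(4)}-\beta^{(4)} .$$

The function $\beta^{(4)}$ is given in Ref. [5], and $\Delta^{(4)}$ is given by Eqs. (2) and (3) with the coefficients in Table 3. The ghost anomalous dimension is $-\Delta/2$.

**Table 3.** The coefficients of Eq. (2).

| $X$ | $[X]$ | $X$ | $[X]$ |
|---|---|---|---|
| $d_F$ | $-48\zeta_3+60\zeta_5$ | $F_{CC}$ | $\frac{271}{12}+74\zeta_3-120\zeta_5$ |
| $d_S$ | $-\frac58+\frac{73}8\zeta_3-\frac{55}8\zeta_5$ | $F_{CA}$ | $-\frac{2621}{27}+\frac{278}3\zeta_3-22\zeta_4+20\zeta_5$ |
| $A^2F$ | $-\frac{295855}{5184}-\frac{3019}{24}\zeta_3+\frac{801}{16}\zeta_4+55\zeta_5$ | $F_{CF}$ | $\frac{401}{27}-\frac{44}3\zeta_3+4\zeta_4$ |
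| $A^2S$ | $-\frac{235979}{20736}-\frac{1311}{64}\zeta_3+\frac{933}{64}\zeta_4+\frac{1525}{192}\zeta_5$ | $F_{CS}$ | $\frac{319}{54}-\frac{17}3\zeta_3+\zeta_4$ |
| $AF^2$ | $\frac{314}{81}+15\zeta_3-9\zeta_4$ | $S_{CC}$ | $-\frac{1573}{48}+40\zeta_3-30\zeta_5$ |
| $AFS$ | $\frac{1151}{432}+\frac{87}8\zeta_3-\frac{39}8\zeta_4$ | $S_{CA}$ | $-\frac{55867}{864}+\frac{169}6\zeta_3-\frac{11}2\zeta_4+5\zeta_5$ |
| $AS^2$ | $\frac{355}{5184}+\frac{63}{32}\zeta_3-\frac{21}{32}\zeta_4$ | $S_{CF}$ | $\frac{2149}{216}-\frac{11}3\zeta_3+\zeta_4$ |
| $F^3$ | $-\frac{83}{162}+\frac89\zeta_3$ | $S_{CS}$ | $\frac{3631}{864}-\frac{17}{12}\zeta_3+\frac14\zeta_4$ |
| $F^2S$ | $-\frac{191}{648}+\frac23\zeta_3$ | $M_1$ | $\frac43-16\zeta_3$ |
| $FS^2$ | $-\frac{49}{2592}+\frac16\zeta_3$ | $M_2$ | $\frac{107}{12}-14\zeta_3$ |
| $S^3$ | $-\frac{13}{10368}+\frac1{72}\zeta_3$ | $M_3$ | $\frac{117}4$ |
| $AF_C$ | $\frac{2599}{72}-\frac{14}3\zeta_3-44\zeta_4+40\zeta_5$ | $M_4$ | $\frac{153}8$ |
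| $FF_C$ | $-\frac{229}{18}-\frac{16}3\zeta_3+8\zeta_4$ | $M_5$ | $\frac{103}6-5\zeta_3$ |
| $SF_C$ | $-\frac{25}{72}-\frac{16}3\zeta_3+2\zeta_4$ | $E_1$ | $-\frac{61}{12}+3\zeta_3$ |
| $AS_C$ | $\frac{1777}{72}-\frac{229}6\zeta_3-11\zeta_4+10\zeta_5$ | $E_2$ | $-\frac98$ |
| $FS_C$ | $-\frac{169}{18}+\frac23\zeta_3+2\zeta_4$ | $E_3$ | $-\frac{23}{48}-\frac12\zeta_3$ |
| $SS_C$ | $-\frac{37}{72}-\frac56\zeta_3+\frac12\zeta_4$ | $E_4$ | $-\frac{115}{24}+\zeta_3$ |
| $AF_Y$ | $\frac{739}{144}+\frac{67}3\zeta_3$ | $E_5$ | $-\frac{109}{48}+\zeta_3$ |
| $FF_Y$ | $\frac{101}{36}-\frac43\zeta_3$ | $E_6$ | $-\frac52$ |
| $SF_Y$ | $\frac{29}{144}-\frac13\zeta_3$ | $E_7$ | $-\frac{47}6+2\zeta_3$ |
| $AS_Y$ | $-\frac{2027}{144}+\frac{59}{12}\zeta_3$ | $E_8$ | $-\frac{19}{12}-\frac12\zeta_3$ |
| $FS_Y$ | $\frac{31}{18}-\frac23\zeta_3$ | $L_1$ | $-\frac32$ |
| $SS_Y$ | $\frac1{18}-\frac16\zeta_3$ | $L_2$ | $\frac{23}{96}$ |

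The result passes four checks.

1. It reproduces the SM terms of Ref. [12] that were not used in Table 2. For example, the terms $a_3^2a_1^2n_g$, $a_2^3a_3n_g$, $a_2^3a_1n_g$, $a_2^3y_un_g$ and $a_2^4n_g^2$ test Eqs. (6), (7) and (9).
2. The poles of our three three-loop calculations agree with the known three-loop beta function.
3. In Eq. (16), the rational parts of the $C^2$ and $CT$ terms cancel, and the $C^2$ term is a pure multiple of $\zeta_5$. This is the uniform transcendentality seen in Ref. [13], and we did not impose it. The $C^2$ term involves 17 coefficients and depends on both Eq. (10) and $[E_6]$.
4. The $\zeta_4$ part of $\Delta^{(4)}$ equals $\frac12\mathcal B$ applied to the $\zeta_3$ part of $\Delta^{(3)}$, as the no-$\pi$ theorem [22] requires.

Apart from their $\zeta_4$ parts, the coefficients $[S_{CA}]$, $[AS^2]$, $[d_S]$ and $[A^2S]$ are determined without redundancy. We have not recomputed the published inputs, nor verified the result by a direct four-loop calculation.

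As a first application, we give the terms quartic in the Yukawa matrices for the SM with full flavor structure. Let $H_f=\mathcal Y_f\mathcal Y_f^\dagger/16\pi^2$ act on the doublet generations, and let $W={\rm tr}(3H_u+3H_d+H_l)$, with ordinary flavor traces. Then

$$\begin{aligned}\Delta_3^{(4)}&\supset a_3^2\Big\{\big(\tfrac92\zeta_3-\tfrac{759}{16}\big){\rm tr}(H_u^2+H_d^2)+\big(\tfrac{235}8-33\zeta_3\big){\rm tr}\,H_uH_d-(47-12\zeta_3)\,W\,{\rm tr}(H_u+H_d)\Big\},\\ \Delta_2^{(4)}&\supset a_2^2\Big\{\big(\tfrac92\zeta_3-\tfrac{155}8\big){\rm tr}(3H_u^2+3H_d^2+H_l^2)+\big(\tfrac{25}2-15\zeta_3\big){\rm tr}\,H_uH_d-(11-\zeta_3)W^2\Big\}.\end{aligned}$$

As a second application, consider $n_H$ Higgs doublets. The fermion-independent coefficient of $a_2^4$ in $\Delta_2^{(4)}$ is

$$\begin{aligned}&\tfrac{315421}{144}+\tfrac{286903}{144}\zeta_3-\tfrac{99}2\zeta_4-\tfrac{81615}{32}\zeta_5-n_H\Big(\tfrac{2575103}{10368}+\tfrac{6781}{48}\zeta_3-\tfrac{537}8\zeta_4-\tfrac{1105}{16}\zeta_5\Big)\\&+n_H^2\Big(\tfrac{30103}{5184}+\tfrac92\zeta_3-\tfrac32\zeta_4\Big)-n_H^3\Big(\tfrac{13}{5184}-\tfrac1{36}\zeta_3\Big).\end{aligned}$$

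## 5 Conclusion

We have determined the four-loop anomalous dimensions of gauge and ghost fields in Landau gauge for the general renormalizable theory. The Landau-gauge SM result of Ref. [12] is a special case, and the formula also covers extended Higgs sectors, colored scalars and unified models. Through Eq. (8), the same coefficients give the finite part of the three-loop correlator of a conserved, non-anomalous flavor current in any such theory. The dependence on the gauge parameter for general matter content remains to be determined.
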